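\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbr}[1]{(\!(#1)\!)}
\newcommand{\dsq}[1]{[\![#1]\!]}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
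\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Zc}{\mathcal{Z}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A geometric construction of test functions for shtukas with deep level structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit formula for the Haines--Kottwitz test functions of a split reductive group over a local function field, at every level and in every characteristic. Up to the factor $1-q$ and a power of $q$, each test function is the difference of the point counts of two schemes. These schemes are of finite type over $\Z$ and do not depend on the residue field. As a consequence, the test functions of any deep Bruhat--Tits group scheme come from a canonical central class of $\ell$-adic sheaves, which at parahoric level is given by nearby cycles. We obtain the same kind of description for the Bernstein projectors cut out by inertial Langlands parameters.
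\end{abstract}

\maketitle

\section{Introduction}

The Langlands--Kottwitz method computes the semisimple local zeta function of a Shimura variety, or of a moduli space of shtukas, in terms of twisted orbital integrals of a test function at the place of reduction. Haines and Kottwitz predict that at every level this function can be taken in the centre of the Hecke algebra. They specify it by the scalars through which it acts on irreducible representations \cite[Conjecture 6.1.1]{Hai14}, a prescription that gives no direct access to its values. At parahoric level the values are understood: they are the semisimple traces of Frobenius on the nearby cycles of a local model \cite{Gai01, HN02, PZ13, HRi21, AGLR22}.

Much less is known at deeper level. Bieker \cite{Bie22} constructs integral models of moduli spaces of shtukas with deep Bruhat--Tits level structures, and raises the problem of constructing the corresponding test functions geometrically. There are formulas at pro-$p$ Iwahori level \cite{HRa12, Hor17} and for $\GL_2$ \cite{Sch11}. The functions that Scholze \cite{Sch13} defines by deformation spaces exist at all levels, but they are a priori different from the central ones. Haines asks for explicit descriptions at arbitrary level in higher rank, and notes that even the Drinfeld case looks difficult \cite[\S 10]{Hai14}. Genestier and Lafforgue likewise remark that they have no explicit formula for their elements of the Bernstein centre \cite[\S 1]{GL17}. One obstacle is that deep level structures on shtukas are defined by Lang covers. These depend on the size of the residue field, whereas a parahoric local model does not.

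In this paper we give an explicit formula and a geometric construction for all split groups over local function fields. There is no restriction on the coweight, the level or the characteristic.

Let $G$ be a split connected reductive group over $\Z$ and let $\mu$ be a dominant coweight. Let $V_\mu$ be the corresponding representation of the dual group $\widehat G$, and put $N=\dim V_\mu$ and $d=\langle 2\rho,\mu\rangle$. Let $k$ be a finite field with $q$ elements and put $F=k\dbr{t}$. To each irreducible smooth representation $\pi$ of $G(F)$, \cite{GL17} attaches a semisimple parameter $\varphi_\pi\colon W_F\to\widehat G$.

\begin{definition}[compare Lemma \ref{lemExponents}]
Let $z_\mu$ be the element of the Bernstein centre of $G(F)$ that acts on $\pi$ by
\[ z_\mu(\pi)=q^{d/2}\tr\bigl(\Phi\mid (V_\mu\circ\varphi_\pi)^{I_F}\bigr), \]
where $I_F$ is the inertia group and $\Phi$ is a geometric Frobenius. For a compact open subgroup $K\subseteq G(F)$, the \emph{test function of level $K$} is $z_{\mu,K}=z_\mu\ast 1_K$.
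\end{definition}

This is the function of \cite{Hai14}, up to the usual replacement of $\mu$ by $-\mu$. Let $K_n$ be the $n$-th principal congruence subgroup of $G(k\dsq{t})$. Let $\Gr_n$ be the affine Grassmannian over $\Z$ with level $n$ structure, so that $\Gr_n(k)=G(F)/K_n$. Our main result is the following.

\begin{theorem}[compare Theorem \ref{thmCount}]\label{thmIntroCount}
For every $n\geq 1$ there are an integer $e\geq0$ and two schemes $M^+,M^-$ of finite type over $\Z$, with morphisms to $\Gr_n$, such that
\[ (1-q)\,z_{\mu,K_n}(g)=q^{-e}\bigl(\#M^+_g(k)-\#M^-_g(k)\bigr) \]
for every finite field $k$ and every $g\in\Gr_n(k)$.
\end{theorem}

The schemes $M^\pm$ are built from iterated Beilinson--Drinfeld Schubert cells over $\Gm$, and Frobenius plays no part in their definition. The factor $1-q$ cannot be dropped, even for $G=\Gm$ (Example \ref{exGm}). It appears whenever a semisimple trace is replaced by the trace on the cohomology of inertia.

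The same two schemes compute the test function for every level containing $K_n$. This gives the following extension of the parahoric theory. It applies in particular to the Bruhat--Tits group schemes $\Gc_\Omega$ of \cite{Bie22} and to Moy--Prasad group schemes.

\begin{theorem}[compare Theorem \ref{thmSheaf}]\label{thmIntroSheaf}
Let $k_0$ be a finite field and let $\Gc$ be a smooth affine model of $G$ over $k_0\dsq{t}$ with connected special fibre. There is a unique class $\Zc_{\Gc,\mu}$ in the Grothendieck group of $L^+\Gc$-equivariant perverse sheaves on $\Gr_\Gc$ whose trace function over every finite extension $k$ of $k_0$ is $(1-q)z_{\mu,\Gc(k\dsq{t})}$. These classes are central for convolution and compatible with level maps. If $\Gc$ is parahoric, then $\Zc_{\Gc,\mu}$ is the class of the inertia cohomology of the nearby cycles on the local model.
\end{theorem}

\begin{remark}
The class $\Zc_{\Gc,\mu}$ is canonical, but the schemes $M^\pm$ involve choices. Beyond the parahoric case we do not realise $\Zc_{\Gc,\mu}$ as nearby cycles on an integral model, and we do not lift its centrality to a commutativity constraint. We also do not treat the global half of the conjecture of Haines and Kottwitz, which compares $z_{\mu,K}$ with Lefschetz numbers. Non-split groups and $p$-adic fields are not covered.
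\end{remark}

The idea of the proof is that the test function at one point of a curve can be written in terms of spherical Hecke operators at the other points. Take the local system attached to an automorphic representation over $\mathbb P^1$, and twist it by an Artin--Schreier sheaf that is very ramified at $\infty$. Its $L$-function on $\Gm$ is a polynomial whose coefficients are eigenvalues of explicit spherical Hecke operators $A_j$. The dual local system gives operators $B_j$. The functional equation relating the two polynomials fails exactly by the local factor at $0$.

To extract this factor one has to divide by a leading coefficient, and the position of that coefficient varies with the representation. The key observation is that the product of the two leading coefficients, suitably normalised, is one of $1,q^{-1},\dots,q^{-N}$. Interpolation therefore locates and inverts the leading coefficient by a universal polynomial.

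\begin{theorem}[compare Theorem \ref{thmFormula}]
For every $n\geq1$ there are integers $R$, $m$ and $D$, independent of $k$, with the following property. Put $\Delta(Y)=\prod_{h=0}^N(1-q^hY)$, $\Theta(Y)=(1-\Delta(Y))/Y$ and $C_j=q^{-(d+1)j}A_jB_j$. In the spherical Hecke algebra of $\Gm$, let
\[ Z=-A_1+\sum_{j=1}^D q^{-(d+1)(j-1)}A_jB_{j-1}\Theta(C_j)\prod_{i=j+1}^D\Delta(C_i). \]
If $g$ and $g^{-1}$ have poles of order at most $R$, then
\[ (1-q)\,z_{\mu,K_n}(g)=\sum_\gamma Z(\gamma), \]
where $\gamma\in G(k(t))$ runs over the elements with $\gamma g\in K_n$ at $0$ and $\gamma\equiv 1\bmod t^{-m}$ at $\infty$. For all other $g$ we have $z_{\mu,K_n}(g)=0$.
\end{theorem}

Isolating one place by a functional equation and a very ramified twist is a classical device in the theory of local constants, going back to Deligne and Henniart. Detecting a local Hecke operator by a deep auxiliary level is also used in \cite[\S 1]{GL17}.

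To make the formula independent of $k$ we need two auxiliary bounds that are uniform in $k$. One concerns the slopes of $\varphi_\pi$ and the other the support of $z_{\mu,K_n}$. The second is related to the work of Finis, Lapid and M\"uller on supercuspidal matrix coefficients \cite{FLM12, FL19}. For $p$-adic groups, support bounds that are linear in the level are proved in \cite{GLMS26}, and related effective results are in \cite{AGKS26}. Crude bounds suffice here, and we include proofs of the versions we need.

The method applies to other elements of the Bernstein centre. Bezrukavnikov, Kazhdan and Varshavsky \cite{BKV15} propose to study the stable centre by sheaves on the loop group, and develop this at depth zero. On the level of Grothendieck groups we obtain the following at all depths.

\begin{theorem}[compare Theorem \ref{thmProjector}]
Let $\varphi$ be a semisimple parameter over $k_0\dbr{t}$. Let $e_\varphi$ be the Bernstein projector onto those $\pi$ for which $\varphi_\pi(w)$ and $\varphi(w)$ are conjugate for all $w\in I_F$. After enlarging $k_0$, there is a product $c(q)$ of factors $1-q^i$, $i\geq1$, with the following property. For every $\Gc$ as in Theorem \ref{thmIntroSheaf}, the functions $c(q)\,e_\varphi\ast 1_{\Gc(k\dsq{t})}$, for $k/k_0$ finite, are the trace functions of a single central class of equivariant sheaves on $\Gr_\Gc$.
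\end{theorem}

\subsection*{Organisation}
Section \ref{secParam} recalls the parametrisation of \cite{GL17} and bounds the slopes of the parameters. Section \ref{secSupport} bounds the supports of central functions. The explicit formula is proved in Section \ref{secFormula}. In Section \ref{secGeom} we construct the schemes $M^\pm$ and deduce the statements about sheaves.

\subsection*{Notation}
We fix a split maximal torus and a Borel subgroup $T\subseteq B\subseteq G$ over $\Z$, with Weyl group $W$. The field $k$ is finite of characteristic $p$, and $\Oc=k\dsq{t}$. We choose a prime $\ell\neq p$ and identify $\Ql$ with $\C$. For a compact subgroup $H\subseteq G(F)$, we write $e_H$ for averaging over $H$.

We fix a closed embedding of $G$ into a general linear group over $\Z$. Let $G[R]$ be the set of $g\in G(F)$ such that the entries of $g$ and $g^{-1}$ lie in $t^{-R}\Oc$. Then $G[R]G[R']\subseteq G[R+R']$, and $gK_{n+2R}g^{-1}\subseteq K_n$ for $g\in G[R]$.

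An integer or a finite set is called \emph{uniform} if it depends only on $G$ and on the discrete data under discussion, such as $n$ and $\mu$. In particular it does not depend on $k$, on $\ell$ or on a representation. A subset of $G(F)$ is \emph{uniformly bounded} if it lies in $G[R]$ for a uniform $R$.

\section{Langlands parameters and their slopes}\label{secParam}

\subsection{Parameters and the Bernstein centre}
We use the following properties of the map $\pi\mapsto\varphi_\pi$ of \cite[Th\'eor\`eme 0.1]{GL17}.
\begin{enumerate}
\item[(P1)] It is compatible with normalised parabolic induction and with twisting by characters. If $\pi$ is unramified, then so is $\varphi_\pi$, and $\varphi_\pi(\Phi)$ is the Satake parameter of $\pi$.
\item[(P2)] It depends only on the local field and not on the choice of $t$. So it commutes with continuous $k$-automorphisms of $F$. This is also clear from its agreement with the parametrisation of Fargues and Scholze \cite{LH23}.
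\item[(P3)] Let $\A$ be the ring of ad\`eles of $k(t)$. Let $\Pi$ be an irreducible subquotient of a representation of $G(\A)$ that is parabolically induced from a cuspidal automorphic representation. Then there is a continuous homomorphism $\sigma$ from the Weil group of $k(t)$ to $\widehat G(\Ql)$, unramified wherever $\Pi$ is, whose restriction to each place $v$ has semisimplification $\varphi_{\Pi_v}$.
\end{enumerate}
For (P3), twist the cuspidal representation so that its central character has finite order, apply \cite{Laf18} and the local-global compatibility of \cite{GL17} to the Levi subgroup, and use (P1). For a representation $V$ of $\widehat G$, the representation $V\circ\varphi_\pi$ is semisimple. Hence $I_F$ acts on it through a finite quotient.

Let $z$ be an element of the Bernstein centre \cite{Ber84} and let $K$ be a compact open subgroup. The function $z_K=z\ast1_K$ is compactly supported and bi-$K$-invariant, and $zv=\sum_{g\in G(F)/K}z_K(g)gv$ for every $K$-fixed vector $v$. For $K'\subseteq K$ we have
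\begin{equation}\label{eqLevel}
z_K(g)=\sum_{g'\in gK/K'}z_{K'}(g').
\end{equation}
For a standard Levi subgroup $M$, let $z^M$ be the element of the Bernstein centre of $M(F)$ given by $z^M(\tau)=z(i_M^G\tau)$. Then $z$ acts on normalised Jacquet modules through $z^M$ by \cite[Proposition 2.4]{BDK86}.

\begin{definition}
Let $\Sigma\subseteq X_*(T)$ be finite. We say that $z$ \emph{has exponents in $\Sigma$} if the following holds for every standard Levi subgroup $M$ and every irreducible representation $\tau$ of $M(F)$. As a function of an unramified character $\chi$ of $M(F)$, the scalar $z^M(\tau\otimes\chi)$ is a linear combination of the functions $\chi(t^\lambda)$ with $\lambda\in\Sigma$.
\end{definition}

If $z$ has exponents in $\Sigma$, then so does each $z^M$.

\begin{lemma}\label{lemExponents}
The function $\pi\mapsto z_\mu(\pi)$ defines an element of the Bernstein centre. It has exponents in the set of weights of $V_\mu$.
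\end{lemma}

\begin{proof}
By (P1), the function depends only on the cuspidal support. Twisting $\tau$ by $\chi$ leaves $\varphi_\tau|_{I_F}$ unchanged and multiplies $\varphi_\tau(\Phi)$ by the corresponding element of $Z(\widehat M)^\circ$. Decomposing $V_\mu$ under this torus gives the required dependence on $\chi$. In particular the function is regular on the Bernstein variety.
\end{proof}

\subsection{A uniform bound for slopes}
Slopes are taken with respect to the upper numbering, so the Swan conductor is the sum of the slopes. Our bound comes from the invariance of parameters under changes of coordinate.

Let $\mathrm{Aut}_n$ be the group of continuous $k$-automorphisms $a$ of $F$ with $a(t)\equiv t\bmod t^{n+1}$. We write $a'=da(t)/dt$.

\begin{lemma}\label{lemForm}
Let $n,r,b\geq1$ and $f\in F^\times$. Assume that
\begin{equation}\label{eqInvariant}
a(f)\,(a')^r/f\in 1+t^b\Oc\qquad\text{for all }a\in\mathrm{Aut}_n.
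\end{equation}
Then $b\leq(2r-1)(n+1)$.
\end{lemma}

\begin{proof}
Let $a_j(t)=t+t^{j+1}$. If $f$ has valuation $v$, then
\begin{equation}\label{eqFirstOrder}
a_j(f)\,(a_j')^r/f\equiv 1+\bigl(v+r(j+1)\bigr)t^j \bmod t^{j+1}.
\end{equation}
If $p\nmid r$, the coefficient of $t^j$ is non-zero for $j=n$ or for $j=n+1$. Hence $b\leq n+1$.

Now let $p\mid r$, and argue by induction on $r$. We may assume that $b'=b-n-1$ is positive. Put $h=f^{-1}\,df/dt$. The logarithmic derivative of \eqref{eqInvariant} gives $a(h)a'-h\in t^{b-1}\Oc$. If $h\neq0$, apply \eqref{eqFirstOrder} to $h$ with $r=1$. It shows that $a_j(h)a_j'-h$ has valuation $v(h)+j$ for some $j\in\{n,n+1\}$. So $h\in t^{b'-1}\Oc$ in all cases.

It follows that every monomial of $f$ of degree less than $v+b'$ has degree divisible by $p$. Thus $f\in f_1^p(1+t^{b'}\Oc)$ for some $f_1\in F^\times$. Then $f_1$ satisfies \eqref{eqInvariant} for $r/p$ and $\lceil b'/p\rceil$. By induction $b'\leq(2r-p)(n+1)$, and the claim follows.
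\end{proof}

\begin{proposition}\label{propSlopes}
Let $n\geq1$ and let $\pi$ be irreducible with $\pi^{K_n}\neq0$. Let $V$ be a representation of $\widehat G$ of dimension $N$. Then all slopes of $V\circ\varphi_\pi$ are less than $4N(n+1)$.
\end{proposition}

\begin{proof}
An element $a\in\mathrm{Aut}_n$ acts trivially on $G(\Oc)/K_n$, and $a(t^\lambda)\in t^\lambda K_n$. By the Cartan decomposition it fixes every double coset of $K_n$. So it fixes the isomorphism class of $\pi$, and by (P2) that of $V\circ\varphi_\pi$.

Let $s$ be the largest slope, which we may assume to be positive. Let $E$ be the sum of the constituents of slope $s$, and put $r=\dim E\leq N$. The class of $E$ is also fixed by $\mathrm{Aut}_n$.

Let $\psi_F(x)=\psi(\operatorname{res}x\,dt)$ for a non-trivial character $\psi$ of $k$. By the theorem of Deligne and Henniart \cite[Th\'eor\`eme 4.6]{DH81}, there is $\gamma\in F^\times$ such that
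\[ \varepsilon(E\otimes\chi,\psi_F)/\varepsilon(E,\psi_F)=\chi(\gamma) \]
for all characters $\chi$ of $F^\times$ with Swan conductor less than $s/2$. This determines $\gamma$ modulo $1+t^b\Oc$, where $b=\lceil s/2\rceil$.

Transport of structure by $a$ replaces $\gamma$ by $a(\gamma)$, and replaces $\psi_F$ by $x\mapsto\psi_F(a'x)$. This change of additive character multiplies the quotient of $\varepsilon$-factors by $\chi(a')^r$. Hence $a(\gamma)\in(a')^r\gamma\,(1+t^b\Oc)$ for all $a\in\mathrm{Aut}_n$. Lemma \ref{lemForm}, applied to $f=\gamma^{-1}$, gives $s\leq 2b<4N(n+1)$.
\end{proof}

\section{Supports of central functions}\label{secSupport}

In this section we show that the support of $z_{\mu,K_n}$ is uniformly bounded. We first prove a version of Bernstein's stabilisation theorem that is uniform in $k$.

\subsection{Uniform stabilisation}
Let $P=MU$ be a standard parabolic subgroup. Fix $\lambda_P\in X_*(T)$ that is central in $M$ and pairs positively with all roots in $U$. Put $a=t^{\lambda_P}$ and $U_j=a^{-j}U(\Oc)a^j$. Each $U_j$ is uniformly bounded. Conversely, a uniformly bounded subset of $U(F)$ lies in $U_j$ for a uniform $j$. A vector $v$ in a smooth representation $\pi$ has zero image in the Jacquet module $\pi_U$ if and only if $e_{U_j}v=0$ for large $j$.

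\begin{proposition}\label{propStab}
For every $n\geq1$ there is a uniform $j$ with the following property. If $\pi$ is a smooth representation of $G(F)$ and $v\in\pi^{K_n}$ has zero image in $\pi_U$, then $e_{U_j}v=0$.
\end{proposition}

There is nothing to prove if $P=G$, so let $P$ be proper. We use induction on the semisimple rank. Thus in the next two lemmas we assume the proposition for all proper standard Levi subgroups of $G$. The first lemma follows the Bruhat filtration, as in \cite{FL19}.

\begin{lemma}\label{lemInduced}
Proposition \ref{propStab} holds for the representations $\pi=\Ind_Q^G\tau$, where $Q$ is a proper standard parabolic subgroup with Levi factor $L$ and $\tau$ is any smooth representation of $L(F)$.
\end{lemma}

\begin{proof}
We use unnormalised induction. Let $w_1,\dots,w_r\in G(\Z)$ represent the minimal elements of the double cosets in $W_L\backslash W/W_M$, in order of non-decreasing length. Put $Y_i=\bigcup_{h\leq i}Q(F)w_hP(F)$.

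Suppose that $f\in\pi^{K_n}$ has zero image in $\pi_U$ and vanishes on $Y_{i-1}$. We claim that $e_{U_j}f$ vanishes on $Y_i$ for a uniform $j$. This suffices. Indeed, $e_{U_j}f$ has zero image in $\pi_U$ and is fixed by $K_{n'}$ for a uniform $n'$, so the claim can be applied $r$ times.

Put $w=w_i$. By minimality, $Q(F)wP(F)=Q(F)wU(F)M(\Oc)$. The translates of $f$ by $M(\Oc)$ satisfy the same hypotheses as $f$, so it is enough to show that $e_{U_j}f$ vanishes on $wU(F)$. Let $U'=U\cap w^{-1}Qw$. We first find a uniform $j_0$ such that, for $u\in U(F)$,
\begin{equation}\label{eqCell}
f(wu)\neq0\quad\Longrightarrow\quad u\in U'(F)U_{j_0}.
\end{equation}

Choose a reduced expression $w=s_1\cdots s_l$. By the Iwasawa decomposition in semisimple rank one, $wu\in B(F)g_1\cdots g_l$, where $g_h$ is the image of a matrix in $\SL_2(\Oc)$ under the root homomorphism for $s_h$. Suppose that the lower left entry of one of these matrices is divisible by $t^n$. Then $wu\in B(F)w'B(F)K_n$ for some $w'$ shorter than $w$, and so $f(wu)=0$.

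Otherwise each $g_h$ has the form $b_hs_hb_h'$ with uniformly bounded $b_h,b_h'\in B(F)$. Multiplying out gives $wu\in B(F)wu_1$, where $u_1$ is a uniformly bounded element of the product of the root groups for the roots $\alpha>0$ with $w\alpha<0$. By minimality these root groups lie in $U$. This proves \eqref{eqCell}.

For $j\geq j_0$ put $f_j=e_{U_j}f$. The function $u\mapsto f_j(wu)$ is supported on $U'(F)U_j$, so it vanishes as soon as $f_j(w)=0$. The group $U'$ acts on $\tau$ through its quotient $U_L=L\cap wUw^{-1}$, which is the unipotent radical of a standard parabolic subgroup of $L$. By \eqref{eqCell}, the vector $f_j(w)$ is a positive multiple of the average of $\xi=f_{j_0}(w)$ over $U'(F)\cap U_j$.

Since $f_j=0$ for large $j$, the vector $\xi$ has zero image in $\tau_{U_L}$. It is fixed by $K_{n'}\cap L(F)$ for a uniform $n'$. By the proposition for $L$, the average vanishes for a uniform $j$.
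\end{proof}

For cuspidal representations we use the Plancherel formula. It expresses their total contribution in terms of the representations that we have just treated.

\begin{lemma}\label{lemCuspidal}
Proposition \ref{propStab} holds for irreducible unitary cuspidal representations.
\end{lemma}

\begin{proof}
Put $K=K_n$ and give it volume $1$. Consider $S=e_K\,a\,e_K$ in the Hecke algebra. The Iwahori factorisation of $K$ gives $S^j=e_K\,a^j\,e_K$ and
\[ S^jv=a^j\,e_{a^{-j}(K\cap U(F))a^j}\,v\qquad(v\in\pi^K). \]
The group in this formula lies between $U_{j-n}$ and $U_j$. The map $\pi^K\to\pi_U$ intertwines $S$ with $a$. We have to show that $S^j$ kills every irreducible unitary cuspidal representation, for a uniform $j$.

\emph{Step 1: a generating series.} Put $y_j=(S^*)^jS^j$. Then $y_j(1)=\operatorname{vol}(Ka^jK)^{-1}=\delta^j$, where $\delta=\delta_P(a)$. The Plancherel formula \cite[Th\'eor\`eme VIII.1.1]{Wal03} gives, for small $|X|$,
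\begin{equation}\label{eqPlancherel}
\frac1{1-\delta X}=\sum_{(L,\omega)}c_\omega f_\omega(X),\qquad
f_\omega(X)=\int\sum_{j\geq0}\tr(y_j\mid\pi_\chi)X^j\,\mathbf m(\omega\otimes\chi)\,d\chi.
\end{equation}
Here $(L,\omega)$ runs over finitely many pairs consisting of a standard Levi subgroup and a discrete series representation, and $c_\omega>0$. The integral is over the unitary unramified characters $\chi$ of $L(F)$. We have written $\pi_\chi=i_L^G(\omega\otimes\chi)$, and $\mathbf m$ for Harish-Chandra's $\mu$-function.

If $L=G$ and $\omega$ is cuspidal, then $f_\omega$ is a polynomial. Its $j$-th coefficient is a positive multiple of the squared Hilbert--Schmidt norm of $\omega(S^j)$. We will show that every other $f_\omega$ is a rational function whose degree, meaning the degree of the numerator minus that of the denominator, has a uniform upper bound. By \eqref{eqPlancherel}, the sum of the cuspidal terms is then a polynomial of uniformly bounded degree. As their coefficients are non-negative, the lemma follows.

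\emph{Step 2: the traces.} Fix one of the other pairs. Then $\omega$ embeds into $i_{L'}^L\tau$, where $\tau$ is an irreducible cuspidal representation of a standard Levi subgroup $L'\neq G$. So $\pi_\chi$ embeds into $i_{L'}^G(\tau\otimes\chi)$. By the geometric lemma, the Jacquet module of the latter along $U$ has a filtration indexed by a subset of $W$. On the graded pieces, $a$ acts by scalars $c_w\chi(t^{w\lambda_P})$ with $c_w\in\C^\times$ independent of $\chi$.

By Lemma \ref{lemInduced}, there is therefore a uniform $j_1$ such that $S$ is annihilated on $\pi_\chi^K$ by
\[ Y^{j_1}\prod_w\bigl(Y-c_w\chi(t^{w\lambda_P})\bigr). \]
As $\pi_\chi$ is unitary, $S^*$ is annihilated by the complex conjugate polynomial. So the endomorphism $A\mapsto S^*AS$ of $\operatorname{End}(\pi_\chi^K)$ is annihilated by $Y^{j_1}\prod_{w,w'}(Y-\beta_{w,w'})$, where $\beta_{w,w'}=c_w\bar c_{w'}\chi(t^{w\lambda_P-w'\lambda_P})$. Hence
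\[ \prod_{w,w'}(1-\beta_{w,w'}X)\cdot\sum_{j\geq0}\tr(y_j\mid\pi_\chi)X^j \]
is a polynomial in $X$ of degree less than $j_1+|W|^2$. For $j$ in this range the support of $y_j$ is uniformly bounded. So the coefficients of this polynomial are Laurent polynomials in $\chi$ with exponents in a uniform finite subset of $\Lambda_L=L(F)/L(F)^1$. Note that the lattice $\Lambda_L$ does not depend on $k$.

\emph{Step 3: the Plancherel density.} By \cite[IV.3 and V.2]{Wal03}, the function $\mathbf m(\omega\otimes\chi)$ is regular for unitary $\chi$. Up to a constant it is the product of the rank one functions $\mathbf m_\alpha(\tau\otimes\chi)$, where $\alpha$ runs over the reduced positive roots of the centre of $L'$ that do not occur in $L$.

By Silberger's formula (\cite{Sil81}, see \cite[\S 3]{Sol22}), each $\mathbf m_\alpha$ is a quotient of two polynomials of degree at most $4$ in one variable $\chi(h_\alpha)$. Here $h_\alpha$ generates the group of those elements of $\Lambda_{L'}$ on the coroot line of $\alpha$ on which all unramified self-twists of $\tau$ are trivial. Self-twists are trivial on the centre, so $h_\alpha$ lies in a uniform finite set.

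Thus, up to a constant and a monomial from a uniform finite set, $\mathbf m(\omega\otimes\chi)$ is a product of a uniformly bounded number of factors $(1-u\chi(h))^{\pm1}$. We may take $h$ primitive and in a uniform finite subset of $\Lambda_L$, with $u\in\C^\times$. After cancellation, regularity shows that $|u|\neq1$ in the denominator. Replacing $(u,h)$ by $(u^{-1},-h)$ where necessary, we may assume that $|u|<1$ there.

\emph{Step 4: integration.} By Steps 2 and 3, the integrand of $f_\omega$ is a linear combination of terms
\[ \chi(h_0)X^{b}\prod_{i=1}^r\bigl(1-u_i\chi(h_i)X^{\epsilon_i}\bigr)^{-1}, \]
where $\epsilon_i\in\{0,1\}$, and $|u_i|<1$ if $\epsilon_i=0$. The data $(b,r,h_0,\dots,h_r)$ lie in a uniform finite set. Expand in geometric series and integrate. The result is $X^bH(u_1X^{\epsilon_1},\dots,u_rX^{\epsilon_r})$, where
\[ H(Y_1,\dots,Y_r)=\sum_{\nu\in\N^r,\ h_0+\sum\nu_ih_i=0}Y^\nu. \]
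By Gordan's lemma, the index set is a finitely generated module over a finitely generated submonoid of $\N^r$. So $H$ is a polynomial divided by a product of factors $1-Y^\nu$ with $\nu\in\N^r\setminus\{0\}$. None of these factors becomes identically zero under our substitution. The series $H$ lie in a uniform finite set, so the degree of $f_\omega$ has a uniform upper bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propStab}]
Consider the natural map $\pi\to\bigoplus_Q\Ind_Q^G(\pi_{R_u(Q)})$, where $Q$ runs over the proper standard parabolic subgroups. Its kernel $\pi_c$ is cuspidal. By Lemma \ref{lemInduced}, the vector $v'=e_{U_j}v$ lies in $\pi_c$ for a uniform $j$. It is fixed by $K_{n'}$ for a uniform $n'$.

The restriction of $\pi_c$ to $G(F)^1$ is a direct sum of irreducible representations, each of which occurs in an irreducible unitary cuspidal representation of $G(F)$ \cite{Ber84}. Since $K_{n'}$ and $U(F)$ lie in $G(F)^1$, we can apply Lemma \ref{lemCuspidal} to the components of $v'$.
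\end{proof}

\subsection{The bound on supports}

\begin{proposition}\label{propSupport}
For every $n\geq1$ and every finite $\Sigma\subseteq X_*(T)$ there is a uniform $R$ with the following property. If $z$ has exponents in $\Sigma$, then $z_{K_n}$ is supported in $G[R]$.
\end{proposition}

\begin{proof}
Put $K=K_n$. For $\nu\in\Lambda_G$, the restriction of $z_K$ to the fibre over $\nu$ acts on an irreducible $\pi^K$ by the coefficient of $\chi(\nu)$ in $z(\pi\otimes\chi)$. So it is zero unless $\nu$ lies in the image of $\Sigma$. It remains to bound $\langle\alpha,\lambda\rangle$ uniformly, where $\alpha$ is a simple root, $\lambda$ is dominant, and $z_K(g_1^{-1}t^{-\lambda}g_2)\neq0$ for some $g_1,g_2\in G(\Oc)$.

Let $P=MU$ be the maximal standard parabolic subgroup with $\alpha$ in $U$. By induction on the semisimple rank, $z^M_{K\cap M(F)}$ is supported in $G[R']$ for a uniform $R'$. Let $\pi=C_c^\infty(G(F))$, with the action by left translation. The vector $v=1_{g_1K}$ is fixed by $K$, and $(zv)(x)=z_K(g_1^{-1}x)$. Put
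\[ v'=\sum_{m\in M(F)/K\cap M(F)}\delta_P(m)^{-1/2}\,z^M_{K\cap M(F)}(m)\,mv. \]
Then $v'$ is supported in $G[R']$ and is fixed by $K_{n+2R'}$. It has the same image in $\pi_U$ as $zv$. By Proposition \ref{propStab}, we have $e_{U_j}zv=e_{U_j}v'$ for a uniform $j$. Hence $e_{U_j}zv$ is supported in $G[R'']$ for a uniform $R''$.

Put $x=t^{-\lambda}g_2$. If $\langle\alpha,\lambda\rangle$ exceeds a uniform bound, then $x^{-1}U_jx\subseteq K$ and $x\notin G[R'']$. The first condition gives $(zv)(x)=(e_{U_j}zv)(x)$, and the second shows that this is zero.
\end{proof}

\section{An explicit formula for test functions}\label{secFormula}

\subsection{Local factors as polynomials in global coefficients}
Fix integers $N,D\geq1$ and $d\geq0$, and variables $a_1,\dots,a_D$ and $b_1,\dots,b_D$. Put $b_0=1$ and
\[ \Delta(Y)=\prod_{h=0}^N(1-q^hY),\qquad\Theta(Y)=\frac{1-\Delta(Y)}Y,\qquad c_j=q^{-(d+1)j}a_jb_j. \]
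We define two polynomials with coefficients in $\Z[q^{\pm1}]$ by
\begin{align*}
\mathsf Z(a,b)&=-a_1+\sum_{j=1}^Dq^{-(d+1)(j-1)}a_jb_{j-1}\Theta(c_j)\prod_{i=j+1}^D\Delta(c_i),\\
\mathsf H(a,b)&=\sum_{j=1}^Dc_j\prod_{i=j+1}^D\Delta(c_i).
\end{align*}

\begin{lemma}\label{lemKey}
Let $\Fc$ be a lisse Weil sheaf of rank $N$ on $\mathbb G_{m,k}$. Assume that all its slopes at $\infty$ are positive and that $\Sw_0\Fc+\Sw_\infty\Fc\leq D$. Write
\[ L(\Gm,\Fc,X)=\sum_j a_jX^j,\qquad L(\Gm,\Fc^\vee(-d),X)=\sum_j b_jX^j. \]
Let $E$ be the semisimplification of the representation of $W_F$ defined by $\Fc$ at $0$. Then
\[ \mathsf Z(a,b)=(1-q)\tr(\Phi\mid E^{I_F}),\qquad\mathsf H(a,b)=q^{-\dim E^{I_F}}. \]
\end{lemma}

\begin{proof}
The cohomology of the inertia group at $\infty$ with coefficients in $\Fc$ or $\Fc^\vee$ vanishes. So the geometric cohomology of both sheaves, with or without supports, is concentrated in degree $1$. By the Grothendieck--Ogg--Shafarevich formula it has dimension $r=\Sw_0\Fc+\Sw_\infty\Fc$, and $1\leq r\leq D$.

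Let $\alpha_1,\dots,\alpha_r$ and $\beta_1,\dots,\beta_r$ be the Frobenius eigenvalues on $H^1_c(\Fc)$ and $H^1_c(\Fc^\vee(-d))$. The two $L$-functions are $\prod(1-\alpha_iX)$ and $\prod(1-\beta_iX)$. By Poincar\'e duality, the eigenvalues on $H^1(\Fc)$ are the $q^{d+1}/\beta_i$.

The cone of $R\Gamma_c(\Fc)\to R\Gamma(\Fc)$ is the cohomology of $I_F$. Its class in the Grothendieck group of Frobenius modules depends only on $E$. Thus
\[ [H^1_c(\Fc)]-[H^1(\Fc)]=[E^{I_F}]-[E^{I_F}(-1)]. \]
Put $h=\dim E^{I_F}$, so that $0\leq h\leq N$. Taking traces and determinants gives
\begin{equation}\label{eqTraceDet}
-a_1+q^{d+1}\frac{b_{r-1}}{b_r}=(1-q)\tr(\Phi\mid E^{I_F}),\qquad c_r=q^{-h}.
\end{equation}
The second equation shows that $\Delta(c_r)=0$ and $\Theta(c_r)=c_r^{-1}$.

Now consider the sums defining $\mathsf Z$ and $\mathsf H$. The terms with $j<r$ vanish because they contain the factor $\Delta(c_r)$. For $j>r$ we have $a_j=c_j=0$, so these terms vanish too, and $\Delta(c_j)=1$. Only $j=r$ remains. Hence $\mathsf H(a,b)=c_r$ and
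\[ \mathsf Z(a,b)=-a_1+q^{-(d+1)(r-1)}\frac{a_rb_{r-1}}{c_r}=-a_1+q^{d+1}\frac{b_{r-1}}{b_r}. \]
The lemma now follows from \eqref{eqTraceDet}.
\end{proof}

\subsection{Spherical Hecke operators on the projective line}
We return to $V=V_\mu$, with $N=\dim V$ and $d=\langle2\rho,\mu\rangle$. Let $x$ be a closed point of $\mathbb G_{m,k}$. We write $F_x$, $\Oc_x$, $\varpi_x$ and $q_x$ for the local field, its integers, a uniformiser and the size of the residue field $k(x)$.

For $i\geq0$, let $h_{V,i,x}$ be the spherical function on $G(F_x)$ whose Satake transform is $q_x^{id/2}$ times the character of $\Sym^iV$. Then
\begin{equation}\label{eqLusztigKato}
h_{V,i,x}(\varpi_x^\lambda)=P_{V,i,\lambda}(q_x)
\end{equation}
for polynomials $P_{V,i,\lambda}$ with non-negative integer coefficients that do not depend on $k$ or $x$. For fixed $i$ they vanish for almost all dominant $\lambda$. Indeed, each constituent $V_\nu$ of $\Sym^iV$ has $\langle\rho,i\mu-\nu\rangle\in\N$, and the function whose Satake transform is $q_x^{\langle\rho,\nu\rangle}$ times the character of $V_\nu$ is given by Kazhdan--Lusztig polynomials \cite{Lus83, Kat82}.

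\begin{construction}\label{consOperators}
Fix $n\geq1$. By Lemma \ref{lemExponents} and Proposition \ref{propSupport}, there is a uniform $R$ such that $z_{\mu,K_n}$ is supported in $G[R]$. Put
\[ m=2R+1,\qquad s=4N(m+1),\qquad D=N\bigl(4N(n+1)+s+1\bigr),\qquad f=t^s+t^{s+1}. \]
Let $\psi$ be a non-trivial additive character of $k$, and put $\psi_x=\psi(\Tr_{k(x)/k}f(x))$. Define elements $A_j$ and $B_j$ of the tensor product of the spherical Hecke algebras at the closed points of $\Gm$ by
\[ \sum_jA_jX^j=\prod_x\sum_{i\geq0}\psi_x^{\,i}\,h_{V,i,x}X^{i\deg x},\qquad
\sum_jB_jX^j=\prod_x\sum_{i\geq0}\psi_x^{-i}\,h_{V^\vee,i,x}X^{i\deg x}. \]
Finally put $Z=\mathsf Z(A,B)$. This is a compactly supported function on $\prod_x'G(F_x)$.
\end{construction}

We identify $F$ with the completion of $k(t)$ at $0$. Let $K_m^\infty$ be the $m$-th principal congruence subgroup at $\infty$, and put
\[ \mathbf K=K_n\times K_m^\infty\times\prod_{x\in|\Gm|}G(\Oc_x). \]

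\begin{proposition}\label{propOperators}
The operators $(1-q)z_\mu$ and $Z$ agree on $L^2(G(k(t))\backslash G(\A))^{\mathbf K}$.
\end{proposition}

\begin{proof}
Both are bounded operators that come from the tensor product of the local Bernstein centres. By the spectral decomposition \cite[V.3.13 and VI.2.1]{MW95}, it suffices to compare their eigenvalues on $\Pi^{\mathbf K}$ for each $\Pi$ as in (P3) with $\Pi^{\mathbf K}\neq0$.

Let $\sigma$ be the parameter of $\Pi$ and let $\Lc$ be the Artin--Schreier sheaf with Frobenius traces $\psi_x$. Consider the lisse Weil sheaf
\[ \Fc=(V\circ\sigma)(-d/2)\otimes\Lc \]
on $\Gm$. Comparing Euler factors shows that $A_j$ and $B_j$ act on $\Pi^{\mathbf K}$ by the coefficients of the $L$-functions of $\Fc$ and $\Fc^\vee(-d)$.

The Swan conductor of $\Lc$ at $\infty$ is $s+1$ if $p\nmid s+1$, and $s$ otherwise. By Proposition \ref{propSlopes}, the slopes of $V\circ\sigma$ are less than $s$ at $\infty$ and less than $4N(n+1)$ at $0$. So all slopes of $\Fc$ at $\infty$ equal $\Sw_\infty\Lc$, and $\Sw_0\Fc+\Sw_\infty\Fc\leq D$.

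As $f(0)=0$, the sheaf $\Lc$ defines the trivial character of $W_F$. Lemma \ref{lemKey} and (P3) now show that $Z$ acts by $(1-q)z_\mu(\Pi_0)$.
\end{proof}

\subsection{The formula}
Give $\mathbf K$ volume $1$. A compactly supported bi-$\mathbf K$-invariant function $h$ on $G(\A)$ acts on automorphic functions through the kernel
\[ k_h(y,y')=\sum_{\gamma\in G(k(t))}h(y^{-1}\gamma y'). \]

\begin{theorem}\label{thmFormula}
In the situation of Construction \ref{consOperators}, let $g\in G[R]$, viewed as an ad\`ele that is trivial away from $0$. For every non-trivial $\psi$ we have
\[ (1-q)\,z_{\mu,K_n}(g)=k_Z(1,g)=\sum_{\substack{\gamma\in G(k(t))\\ \gamma g\in K_n,\ \gamma\in K_m^\infty}}Z(\gamma). \]
\end{theorem}

\begin{proof}
The second equality is the definition of the kernel. By Proposition \ref{propOperators}, the operators $Z$ and $(1-q)z_\mu$ have the same kernel. Hence
\[ k_Z(1,g)=(1-q)\sum_\gamma z_{\mu,K_n}(\gamma g), \]
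where $\gamma$ runs over the elements of $G(k[t^{-1}])$ that are congruent to $1$ modulo $t^{-m}$.

If the term for $\gamma$ is non-zero, then $\gamma g\in G[R]$ and so $\gamma\in G[2R]$. The entries of $\gamma-1$ are then polynomials in $t^{-1}$ of degree at most $2R$ that are divisible by $t^{-2R-1}$. Thus $\gamma=1$.
\end{proof}

\begin{example}\label{exGm}
Let $G=\Gm$, $\mu=1$ and $n=1$. Then $z_{\mu,K_1}=(q-1)^{-1}1_{t\Oc^\times}$, so the factor $1-q$ is needed in Theorem \ref{thmIntroCount}.

In this case the smaller choices $m=1$, $f=t$ and $D=1$ are enough, and they give $Z=A_1(q-A_1B_1)$. On a character that is ramified at $0$, the operators $A_1$ and $B_1$ act by conjugate Gauss sums, so $Z$ acts by $0$. On an unramified character $\chi$ they act by $-\chi_0(t)$ and $-\chi_0(t)^{-1}$, so $Z$ acts by $(1-q)\chi_0(t)$.
\end{example}

\section{Geometric test functions with deep level}\label{secGeom}

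\subsection{Hecke correspondences over the integers}
Keep the integers of Construction \ref{consOperators}. Let $\Bun$ be the stack over $\Z$ of $G$-bundles on $\mathbb P^1$ with a trivialisation along the divisor $n[0]+m[\infty]$. It is an algebraic stack whose diagonal is affine and of finite type. The generically trivial objects of $\Bun(k)$ form the groupoid $G(k(t))\backslash G(\A)/\mathbf K$.

\begin{definition}
A \emph{marked correspondence} is an algebraic stack $\Cc$ with maps $p_1,p_2\colon\Cc\to\Bun$ and $f_\Cc\colon\Cc\to\A^1_\Z$, such that $p_1$ is representable, quasi-separated and of finite type. Given $k$ and $\psi$, it acts on functions $\phi$ on $\Bun(k)$ by
\[ (\Cc\phi)(\Ec)=\sum_{c\in p_1^{-1}(\Ec)(k)}\psi(f_\Cc(c))\,\phi(p_2(c)). \]
\end{definition}

The kernel of this operator at $(\Ec,\Ec')$ is the sum of $\psi\circ f_\Cc$ over the $k$-points of the fibre of $(p_1,p_2)$. Disjoint unions give sums of operators. Fibre products over $\Bun$, with the sum of the two functions, give compositions. Taking the product with an affine line multiplies the operator by $q$.

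\begin{lemma}\label{lemCorr}
Each $A_j$ and each $B_j$ is given by a marked correspondence that does not depend on $k$ or $\psi$.
\end{lemma}

\begin{proof}
For $i\geq1$, write each polynomial $P_{V,i,\lambda}$ of \eqref{eqLusztigKato} as a sum of monomials $X^c$. Each summand gives a \emph{label} $(i,\lambda,c)$, and repeated summands give distinct labels.

Fix a multiset of labels $(i_a,\lambda_a,c_a)_{1\leq a\leq r}$ with $\sum i_a=j$. There are finitely many of these. Consider the stack classifying the following data:
\begin{itemize}
\item two objects $\Ec$ and $\Ec'$ of $\Bun$,
\item pairwise disjoint sections $x_1,\dots,x_r$ of $\Gm$,
\item an isomorphism of $\Ec$ and $\Ec'$ away from the $x_a$ that respects the level structures and has relative position exactly $\lambda_a$ at $x_a$,
\item a point of affine $c_a$-space for each $a$.
\end{itemize}
We give it the function $\sum_ai_af(x_a)$.

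Over the product of $\Bun$ and the configuration space, this stack is locally a product of Schubert cells and affine spaces. So $p_1$ is representable and of finite type. The permutations that preserve the labels act freely on the configuration space and preserve the function. Let $\Cc$ be the disjoint union of the quotients, taken over all multisets.

A $k$-point of the fibre of $\Cc$ over $\Ec$ is a Galois-stable unordered configuration. It consists of finitely many closed points $x$, each with a label $(i_x,\lambda_x,c_x)$, a modification of $\Ec$ of type $\lambda_x$ at $x$, and an element of $k(x)^{c_x}$. These satisfy $\sum i_x\deg x=j$, and $\psi\circ f_\Cc$ takes the value $\prod\psi_x^{i_x}$. By \eqref{eqLusztigKato}, the resulting operator is $A_j$. For $B_j$, use $V^\vee$ and $-f$.
\end{proof}

\subsection{Test functions as point counts}

\begin{theorem}\label{thmCount}
For every $n\geq1$ there are an integer $e\geq0$ and schemes $M^\pm$ of finite type over $\Z$, with morphisms to $\Gr_n$, such that
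\[ q^e(1-q)\,z_{\mu,K_n}(g)=\#M^+_g(k)-\#M^-_g(k) \]
for all finite fields $k$ and all $g\in\Gr_n(k)$.
\end{theorem}

\begin{proof}
Let $Y\subseteq\Gr_n$ be the closed subscheme of finite type on which $g$ and $g^{-1}$ have poles of order at most $R$. Then $Y(k)=G[R]/K_n$ contains the support of $z_{\mu,K_n}$. Beauville--Laszlo glueing at $0$ gives a map $Y\to\Bun$, $g\mapsto\Ec_g$. The bundle $\Ec_1$ is the trivial one.

The coefficients of $\mathsf Z$ are Laurent polynomials in $q$ that do not depend on $k$. By Lemma \ref{lemCorr}, there are therefore an integer $e\geq0$ and marked correspondences $\Cc^\pm$ such that $q^eZ=\Cc^+-\Cc^-$ for all $k$ and $\psi$. Let $X^\pm$ be the pullback of $\Cc^\pm$ along
\[ Y\to\Bun\times\Bun,\qquad g\mapsto(\Ec_1,\Ec_g). \]
This is an algebraic space of finite type over $Y$, with a function $f^\pm$.

Fix $k$ and $g\in Y(k)$. For $b\in k$ put
\[ \nu(b)=\#\{x\in X^+_g(k):f^+(x)=b\}-\#\{x\in X^-_g(k):f^-(x)=b\}. \]
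Theorem \ref{thmFormula} says that
\[ q^e(1-q)\,z_{\mu,K_n}(g)=\sum_{b\in k}\nu(b)\psi(b) \]
for every non-trivial $\psi$. The left-hand side does not depend on $\psi$. By Fourier inversion, $\nu$ is constant on $k^\times$, so the right-hand side equals $\nu(0)-\nu(1)$. We may thus take
\[ M^+=(f^+)^{-1}(0)\sqcup(f^-)^{-1}(1),\qquad M^-=(f^-)^{-1}(0)\sqcup(f^+)^{-1}(1). \]
These algebraic spaces have finite stratifications by affine schemes. Replacing them by the disjoint unions of their strata does not change the point counts.
\end{proof}

\subsection{Central classes for Bruhat--Tits group schemes}
Fix a finite field $k_0$. From now on $k$ runs over the finite extensions of $k_0$. Sheaves are constructible $\Ql$-sheaves over $k_0$ with support of finite type. A class in their Grothendieck group is determined by its trace functions over all $k$ \cite[Th\'eor\`eme 1.1.2]{Lau87}.

By a \emph{model} we mean a smooth affine model $\Gc$ of $G$ over $k_0\dsq{t}$ with connected special fibre. The quotient $\Gr_\Gc=LG/L^+\Gc$ is an ind-scheme of ind-finite type \cite[Theorem 1.4]{PR08}. By Lang's theorem, $\Gr_\Gc(k)=G(F)/\Gc(\Oc)$.

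\begin{definition}
Suppose that for each $k$ we are given an element $z$ of the Bernstein centre of $G(k\dbr{t})$. We call this family \emph{geometric} if, for each $n\geq1$, the functions $z_{K_n}$ are the trace functions of a class of sheaves on $\Gr_{n,k_0}$.
\end{definition}

\begin{lemma}\label{lemGeometric}
Let $z$ be a geometric family and let $\Gc$ be a model.
\begin{enumerate}
\item There is a unique class on $\Gr_\Gc$ with trace functions $z_{\Gc(\Oc)}$. It is an integral combination of $L^+\Gc$-equivariant simple perverse sheaves, and it is central for convolution.
\item For a map of models $\Gc\to\Gc'$ that extends the identity, direct image with compact supports along $\Gr_\Gc\to\Gr_{\Gc'}$ sends the class for $\Gc$ to the class for $\Gc'$.
\item Geometric families form a $\Z[q^{\pm1}]$-algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinate ring of $\Gc$ is generated by finitely many functions that vanish at the identity. After multiplication by $t^n$, for some $n$, they are regular on $G_{k_0\dsq{t}}$. Then the $n$-th congruence subgroup of $L^+G$ lies in $L^+\Gc$, and we obtain a map $\Gr_{n,k_0}\to\Gr_\Gc$. By \eqref{eqLevel}, direct image with compact supports gives the required class. The same identity gives (2).

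Write the class as $\sum m_i[\mathcal P_i]$, with pairwise distinct simple perverse sheaves $\mathcal P_i$ and $m_i\neq0$. These sheaves live on an $L^+\Gc$-stable subscheme $Y$ of finite type, on which $L^+\Gc$ acts through a smooth connected quotient $H$. The trace functions are invariant under $H(k)$. So the two pullbacks of the class along $\mathrm{act},\mathrm{pr}\colon H\times Y\to Y$ agree.

Both maps are smooth with geometrically connected fibres. Up to shift, they therefore send distinct simple perverse sheaves to distinct simple perverse sheaves. Hence for each $i$ we have $\mathrm{act}^*\mathcal P_i\cong\mathrm{pr}^*\mathcal P_j$ for some $j$. Restriction to $\{1\}\times Y$ gives $i=j$, so $\mathcal P_i$ is equivariant.

Convolution of equivariant classes, defined with compact supports, corresponds to convolution of trace functions. This gives centrality. Applied to the model whose positive loop group is the $n$-th congruence subgroup, it also shows that products of geometric families are geometric. Tate twists give multiplication by $q^{\pm1}$.
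\end{proof}

For a parahoric model, let $\Psi_{\Gc,\mu}$ be the nearby cycles of the intersection complex on the generic fibre of the local model for $\mu$. We normalise the intersection complex to be $\Ql$ in degree $0$ on the open cell.

\begin{theorem}\label{thmSheaf}
The family $(1-q)z_\mu$ is geometric. So for every model $\Gc$ it defines a class $\Zc_{\Gc,\mu}$ with the properties of Lemma \ref{lemGeometric}. If $\Gc$ is parahoric, then $\Zc_{\Gc,\mu}=[R\Gamma(I_F,\Psi_{\Gc,\mu})]$.
\end{theorem}

\begin{proof}
Let $u^\pm\colon M^\pm_{k_0}\to\Gr_{n,k_0}$ be the maps of Theorem \ref{thmCount}. By the trace formula, the class
\[ [Ru^+_!\Ql(e)]-[Ru^-_!\Ql(e)] \]
has trace functions $(1-q)z_{\mu,K_n}$.

Let $\Gc$ be parahoric. An irreducible representation with $\Gc(\Oc)$-fixed vectors is a subquotient of an unramified principal series. By (P1), $z_\mu$ acts on it by $q^{d/2}$ times the trace of its Satake parameter on $V_\mu$. So by the main theorem of \cite{HRi21}, the function $z_{\mu,\Gc(\Oc)}$ is the semisimple trace of Frobenius on $\Psi_{\Gc,\mu}$. The trace on the cohomology of inertia is $1-q$ times the semisimple trace, which proves the last assertion.
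\end{proof}

\subsection{Bernstein projectors}
Let $\theta$ be a representation of the absolute Galois group of $k_0\dbr{t}$ with finite image. For each $k$ put
\[ z_{\mu,\theta}(\pi)=q^{d/2}\tr\bigl(\Phi\mid((V_\mu\circ\varphi_\pi)\otimes\theta)^{I_F}\bigr),\qquad
y_{\mu,\theta}(\pi)=q^{-\dim((V_\mu\circ\varphi_\pi)\otimes\theta)^{I_F}}. \]
As in Lemma \ref{lemExponents}, these are elements of the Bernstein centre. The first has exponents in the weights of $V_\mu$, and the second has exponents in $\{0\}$.

\begin{proposition}\label{propTwisted}
The families $(1-q)z_{\mu,\theta}$ and $y_{\mu,\theta}$ are geometric.
\end{proposition}

\begin{proof}
By the theorem of Katz and Gabber \cite[Theorem 1.4.1]{Katz86}, there is a lisse sheaf $\Rc$ on $\mathbb G_{m,k_0}$ with finite monodromy that gives $\theta$ at $0$ and is tame at $\infty$. Fix $n$. Choose $R$ by Proposition \ref{propSupport} for both families, and define $m$, $s$ and $f$ as in Construction \ref{consOperators}. Fix a non-trivial additive character of $k_0$, and let $\Lc$ be the corresponding Artin--Schreier sheaf of $f$.

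For $\sigma$ as in the proof of Proposition \ref{propOperators}, consider
\[ \Fc=(V_\mu\circ\sigma)(-d/2)\otimes\Rc\otimes\Lc. \]
Its slopes at $\infty$ all equal $\Sw_\infty\Lc$. Its slopes at $0$ are bounded by the maximum of $4N(n+1)$ and the slopes of $\theta$. So Lemma \ref{lemKey} applies with rank $N\dim\theta$ and with some $D$ independent of $k$.

The Cauchy identity for Schur functors reads
\[ \Sym^i(V_\mu\otimes E)=\bigoplus_{|\nu|=i}\mathbb S_\nu V_\mu\otimes\mathbb S_\nu E. \]
It shows that the coefficients of the $L$-functions of $\Fc$ and $\Fc^\vee(-d)$ are again eigenvalues of spherical Hecke operators $A_j$ and $B_j$.

These operators come from the correspondences of Lemma \ref{lemCorr} over $k_0$, with two changes. First, the labels are now triples $(\nu,\lambda,c)$, where $\nu$ is a non-empty partition, and they are formed from $\mathbb S_\nu V_\mu$ in place of $\Sym^iV_\mu$. Second, the function $f_\Cc$ is replaced by the lisse sheaf $\bigotimes_ax_a^*\mathbb S_{\nu_a}(\Rc\otimes\Lc)$. This sheaf descends to the quotient by permutations. Its trace at a $k$-point is the product of the Frobenius traces at the closed points of the configuration. For $B_j$ one takes duals.

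The proofs of Proposition \ref{propOperators} and Theorem \ref{thmFormula} now identify the two functions of level $K_n$ on $G[R]$ with the kernels of $\mathsf Z(A,B)$ and $\mathsf H(A,B)$ at $(1,g)$. For each monomial in the $A_j$ and $B_j$, compose the correspondences and take the tensor product of their sheaves. Pull back to $Y$ as in the proof of Theorem \ref{thmCount}, and take the direct image with compact supports to $Y$. By the trace formula, the corresponding combinations of Tate twists of these complexes have the required trace functions.
\end{proof}

Let $\varphi$ be a semisimple parameter over $k_0\dbr{t}$. Choose finitely many dominant coweights $\mu_i$ such that the characters of the $V_{\mu_i}$ separate the semisimple conjugacy classes of $\widehat G$. After enlarging $k_0$, we may assume that every irreducible constituent of each $V_{\mu_i}\circ\varphi|_{I_F}$ extends to a Galois representation of $k_0\dbr{t}$ with finite image.

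\begin{theorem}\label{thmProjector}
In this situation, let $e_\varphi$ be the projector onto those $\pi$ for which $\varphi_\pi(w)$ and $\varphi(w)$ are conjugate for all $w\in I_F$. There is a product $c(q)$ of factors $1-q^i$, $i\geq1$, such that the family $c(q)e_\varphi$ is geometric.
\end{theorem}

\begin{proof}
The condition on $\pi$ says that $V_{\mu_i}\circ\varphi_\pi$ and $V_{\mu_i}\circ\varphi$ are isomorphic on $I_F$ for all $i$. The two have the same dimension. So it is equivalent that each irreducible constituent of $V_{\mu_i}\circ\varphi|_{I_F}$ has the same multiplicity in both.

Hence $e_\varphi$ is a finite product of projectors $e'$, each defined by a condition $y_{\mu_i,\theta}(\pi)=q^{-h_0}$. Here $\theta$ is the dual of an extension of a constituent. The element $y=y_{\mu_i,\theta}$ only takes the values $q^{-h}$ with $0\leq h\leq\dim(V_{\mu_i}\otimes\theta)$. With $h$ running over this range, we get
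\[ \prod_{h\neq h_0}(1-q^{h-h_0})\cdot e'=\prod_{h\neq h_0}(1-q^hy). \]
The right-hand side is geometric by Proposition \ref{propTwisted} and Lemma \ref{lemGeometric}. Up to a sign and a power of $q$, the scalar on the left is a product of factors $1-q^i$ with $i\geq1$. Taking the product over all $e'$ proves the theorem.
\end{proof}

\end{document}
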